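\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Renewal Theorems for Markov Chains with\\
Asymptotically Zero Drift and Unbounded Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denisov, Korshunov and Wachtel found the asymptotics of the renewal measure
of a transient Markov chain whose drift vanishes at infinity and whose jump
variance has a finite limit. They conjectured that, for a slowly vanishing
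drift, the variance need not be bounded. We prove a renewal theorem that
contains their results for drifts $\mu/x$ and $\mu/x^\beta$ and also covers
growing and infinite variance. This includes critical chains with jumps
attracted to a stable law, where the constant changes.

For infinite variance the conjecture is true on long intervals and false in
general, even for a chain driven by i.i.d.\ noise. When the limiting jump is
attracted to a stable law of index $\alpha\in(1,2]$, we find the necessary and
sufficient rate of convergence of the jump tails for every interval length.
For Blackwell's theorem with $\alpha<2$ this rate is $o(1/\log x)$.
\end{abstract}

\section{Introduction}

Let $X_n$, $n\ge0$, be a time homogeneous Markov chain on a Borel subset of
$\R$, with transition kernel $P$ and any initial distribution. We write
$\xi(x)$ for its jump from the state $x$, and put
\[
m_1(x):=\E\xi(x),\qquad m_k^{[s]}(x):=\E\{\xi^k(x);\ |\xi(x)|\le s\}.
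\]
Conditions on $\xi(x)$ are imposed only for sufficiently large states $x$.
We always assume that
\begin{equation}\label{irr}
\limsup_{n\to\infty}X_n=\infty\quad\mbox{a.s.}
\end{equation}
Our subject is the renewal measure $H(B):=\sum_{n\ge0}\P\{X_n\in B\}$.
We ask for which functions $v$ and $h$
\begin{equation}\label{RT}
H(x,x+h(x)]\sim\frac{h(x)}{v(x)}\quad\mbox{as }x\to\infty.
\end{equation}

For a random walk with positive mean $v$ and constant $h$, this is the theorem
of Blackwell \cite{Bl} and of Erd\H{o}s, Feller and Pollard \cite{EFP}.
Korshunov \cite{K} extended it to chains whose jumps converge weakly to a
variable with positive mean. The theory of chains with $m_1(x)\to0$ goes back
to Lamperti \cite{La}; see the monograph \cite{book}. An integral renewal
theorem for such chains was obtained in \cite{DKW13}.

The closest earlier work is that of Denisov, Korshunov and Wachtel \cite{DKW}.
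Their Theorem~1 assumes that, for some $s(x)=o(x)$, some $\mu>b/2>0$ and some
decreasing integrable $p$,
\begin{equation}\label{old}
m_1^{[s(x)]}(x)\sim\mu/x,\qquad m_2^{[s(x)]}(x)\to b,\qquad
\P\{|\xi(x)|\ge s(x)\}\le p(x)/x,
\end{equation}
and that the truncated jumps have a square integrable majorant. It gives
\eqref{RT} with $v(x)=(\mu-b/2)/x$ for $h(x)\uparrow\infty$, $h(x)=o(x)$.
Their Theorem~3 deals with a drift that vanishes more slowly, and then $v$ is
the drift itself. In both cases $h$ may be constant if the jumps converge
weakly. In \cite[Section~1.1]{DKW} the authors conjecture that Theorem~3 does
not require bounded second moments.

For infinite variance, recurrence and transience were classified by Georgiou,
Menshikov, Petritis and Wade \cite{GMPW}, and scaling limits were found by
Bertoin and Kortchemski \cite{BK}. We know of no local renewal theorem for
general chains of this kind.

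In this paper we remove the bounded variance assumption from Theorems~1 and~3
of \cite{DKW}. Second moments can be unbounded in two ways. If the jumps grow
with $x$, the conjecture holds on all intervals much longer than a jump
(Corollary~\ref{cor:var}). If the jumps converge to a law with infinite
variance, it holds on long intervals (Corollary~\ref{cor:long}), it can fail on
short ones (Example~\ref{ex:iid}), and Theorem~\ref{thm:sharp} locates the
transition. Corollary~\ref{cor:stable} is the stable counterpart of
\cite[Theorem~1]{DKW}. We do not treat the boundary case $\mu=b/2$ of
\cite[Theorem~2]{DKW}.

\subsection{Main results on renewal measure}

Fix a positive non-decreasing Lipschitz function $L$ on $[1,\infty)$. It is the
length over which the chain changes appreciably, and the main case is $L(x)=x$.
We say that a relation holds {\it for $y\approx x$} if it holds as $x\to\infty$
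uniformly in $|y-x|\le s(x)$, for every $s(x)=o(L(x))$. Let $v$ be a positive
measurable function such that
\begin{equation}\label{vreg}
v(y)\sim v(x)\ \mbox{ for }y\approx x,\qquad T(x):=L(x)/v(x)\to\infty.
\end{equation}
Put
\[
\Lambda(x):=\int_1^{x\vee1}\frac{dy}{L(y)},\qquad
\zeta(x):=\Lambda(x+\xi(x))-\Lambda(x).
\]
Let $\A$ be the generator of a L\'evy process with mean one,
\[
\A f(z)=f'(z)+\frac a2f''(z)+\int\bigl(f(z+u)-f(z)-uf'(z)\bigr)\Pi(du),
\]
where $a\ge0$ and $\int(u^2\wedge|u|)\Pi(du)<\infty$. We assume that it is
non-lattice: $\A e^{i\theta z}=\Psi(\theta)e^{i\theta z}$ with
$\Psi(\theta)\ne0$ for $\theta\ne0$. Our conditions at large scale are as
follows.
\begin{itemize}
\item[(A1)] $T(x)\,\E[f(\zeta(x))-f(0)]\to\A f(0)$ for every $f\in C_b^3(\R)$.
\item[(A2)] $T(x)\,\P\{|\zeta(x)|\ge t\}\le q(t)+p_{\lfloor\Lambda(x)\rfloor}$
for all $t\ge1$, where $q$ is decreasing and integrable, $p_k\ge0$ and
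$\sum_kp_k<\infty$.
\end{itemize}
For $L(x)=x$, the quantity $v(x)/x$ plays the role of the drift of $\log X_n$,
and (A1) is the kind of generator convergence used in \cite{BK}.

\begin{theorem}\label{thm:int}
Assume \eqref{irr}, \eqref{vreg}, {\rm(A1)} and {\rm(A2)}. Then $X_n\to\infty$
a.s.\ and, for every $c>0$,
\[
\int_{\{z<\Lambda(y)\le z+c\}}\frac{H(dy)}{T(y)}\to c\quad\mbox{as }z\to\infty.
\]
\end{theorem}

To reach shorter intervals we compare the jumps near $x$ with a random variable
$\eta_x$ of mean zero, which we are free to choose. Put
\[
V_x(t):=\E(\eta_x^2\wedge t|\eta_x|),\quad W_x(t):=V_x(t)+tv(x),\quad
\Delta_x(y,t):=\P\{\xi(y)>t\}-\P\{\eta_x>t\}.
\]
Let $l(x)=o(L(x))$ be a positive level such that $l(y)\asymp l(x)$ for
$y\approx x$. Our conditions at small scale are as follows.
\begin{itemize}
\item[(B1)] $V_x(t)\le K\,\E\{\eta_x^2;\ |\eta_x|\le t\}$ for all $t\ge l(x)$,
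with a constant $K\ge1$.
\item[(B2)] $\E(\xi^2(y)\wedge l^2(x))-\E(\eta_x^2\wedge l^2(x))=o(W_x(l(x)))$
for $y\approx x$.
\item[(B3)] For every $s(x)=o(L(x))$,
\[
\int_{l(x)\le|t|\le s(x)}\frac{|t|}{W_x(|t|)}\,
\sup_{|y-x|\le s(x)}|\Delta_x(y,t)|\,dt\to0.
\]
\item[(B4)] Either $\A f=f'$, or $d(x)v(x)=o(V_x(d(x)))$ whenever
$l(x)\le d(x)=o(L(x))$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let the conditions of Theorem~\ref{thm:int} and {\rm(B1)--(B4)} hold. Then
\eqref{RT} holds for every $h$ such that $h(x)/l(x)\to\infty$ and
$h(x)=o(L(x))$.
\end{theorem}

\begin{theorem}\label{thm:loc}
Let the conditions of Theorem~\ref{thm:main} hold with a constant $l$ and with
$\eta_x=\eta$, where $\P\{\eta\ne0\}>0$. Let $\xi(x)\Rightarrow\eta$ and
$v(x)\to0$. If $\eta$ is non-lattice, then $H(x,x+h]\sim h/v(x)$ for every fixed
$h>0$. If the chain lives on $\Z$ and the support of $\eta$ generates $\Z$, then
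$H\{k\}\sim1/v(k)$.
\end{theorem}

We call the last two conclusions {\it the local renewal theorem}.

\subsection{Bounded or growing variance}

\begin{corollary}\label{cor:var}
Assume \eqref{irr}, \eqref{vreg} and {\rm(A2)}, and let $L$ be differentiable
with $L'(x)\to L'_\infty$. Let $\sigma$ be positive, with $\sigma(y)\sim\sigma(x)$
for $y\approx x$ and $\sigma^2(x)/(L(x)v(x))\to a\in[0,\infty)$. Suppose that,
for some $s(x)=o(L(x))$ and some $\widehat\xi$ with $\E\widehat\xi^2<\infty$,
\begin{gather*}
m_1^{[s(x)]}(x)\sim(1+aL'_\infty/2)v(x),\qquad m_2^{[s(x)]}(x)\sim\sigma^2(x),\\
\P\{|\xi(x)|>s(x)\}=o(1/T(x)),\qquad
|\xi(x)|\I\{|\xi(x)|\le s(x)\}\le_{\rm st}\sigma(x)\widehat\xi.
\end{gather*}
Then \eqref{RT} holds whenever $h(x)/\sigma(x)\to\infty$ and $h(x)=o(L(x))$.
If $\sigma$ is constant, $v(x)\to0$ and $\xi(x)\Rightarrow\eta$, then the local
renewal theorem holds.
\end{corollary}

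Take $\sigma^2=b$. With $L(x)=x$ and $v(x)=(\mu-b/2)/x$ we recover Theorem~1 and
Corollary~5 of \cite{DKW}. With $L=1/v$ we recover Theorem~3 and Corollary~7.
The tail conditions there give (A2) with $q=0$ and
$p_k=C\sup\{L(x)p(x):\lfloor\Lambda(x)\rfloor=k\}$.

Even for constant $\sigma$ our tail condition is weaker. If, far from the
origin, $X_{n+1}/X_n$ is bounded away from $0$ and $\infty$, then $p(x)/x$ in
\eqref{old} can be replaced by $o(1/x^2)$. It cannot be replaced by $O(1/x^2)$.
Indeed, let the chain also double its position with probability $c/x^2$. Then
$\Pi$ has an atom at $\log2$, and Theorem~\ref{thm:main} gives \eqref{RT} with
$v(x)=(\mu-b/2+c\log2)/x$.

\subsection{Infinite variance}

We first take a slowly vanishing drift,
\begin{equation}\label{slow}
m_1(x)\sim v(x):=\mu x^{-\beta},\qquad \mu>0,\ 0<\beta<1.
\end{equation}
On long intervals no regularity of the jumps is required.

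\begin{corollary}\label{cor:long}
Assume \eqref{irr} and \eqref{slow}, and let $|\xi(x)|\le_{\rm st}\Xi$ with
$\E\Xi^{1+\beta}<\infty$. Then \eqref{RT} holds for every regularly varying
$h(x)=o(x)$ such that $\E(\Xi^2\wedge h(x)\Xi)=o(h(x)v(x))$.
\end{corollary}

For short intervals, let $\eta$ be a non-degenerate variable of mean zero such
that
\begin{equation}\label{star}
V(t):=\E(\eta^2\wedge t|\eta|)=O\bigl(\E\{\eta^2;\ |\eta|\le t\}\bigr)
\quad\mbox{as }t\to\infty.
\end{equation}
This holds in the domain of attraction of any stable law of index
$\alpha\in(1,2]$, see \cite[Section~XVII.5]{F}. We measure the convergence of
$\xi(x)$ to $\eta$ by the relative error $\varepsilon(x)$ in the tails:
\begin{equation}\label{close}
\bigl|\P\{\xi(x)>t\}-\P\{\eta+\tau(x)>t\}\bigr|
\le\varepsilon(x)\P\{|\eta|+1\ge|t|\}
\quad\mbox{for some shift }\tau(x)\to0.
\end{equation}
Define $\rho(x)$ by $V(\rho(x))=\rho(x)v(x)$. It is the distance beyond which
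the drift prevails over the fluctuations.

\begin{theorem}\label{thm:sharp}
Let $\eta$ satisfy \eqref{star} and $\E|\eta|^{1+\beta}<\infty$. Let
$\varepsilon(x)\to0$ and $h(x)=o(x)$ be regularly varying. Suppose that either
$h(x)\to\infty$, or $h$ is constant and $\eta$ is non-lattice. Then \eqref{RT}
holds for every chain that satisfies \eqref{irr}, \eqref{slow} and
\eqref{close} for all $t\in\R$ if and only if
\begin{equation}\label{crit}
\varepsilon(x)\log^+\frac{V(\rho(x))}{V(h(x))}\to0\quad\mbox{as }x\to\infty.
\end{equation}
The same is true for $h=1$ and chains on $\Z$, if the support of $\eta$
generates $\Z$.
\end{theorem}

If $\E\eta^2<\infty$ then \eqref{crit} is automatic, which explains why no rate
appears in \cite{DKW}. For constant $h$ and $\P\{|\eta|>t\}\sim ct^{-\alpha}$,
the criterion reads $\varepsilon(x)=o(1/\log x)$ if $\alpha<2$, and
$\varepsilon(x)=o(1/\log\log x)$ if $\alpha=2$.

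A recursion $X_{n+1}=X_n+m(X_n)+\eta_{n+1}$ with i.i.d.\ noise and $m\sim v$
satisfies \eqref{close} with no error at all, so the theorem applies to it.
Even here \eqref{star} cannot be dropped.

\begin{example}\label{ex:iid}
Let $0<\beta<1$. There are a function $m(x)\sim v(x):=x^{-\beta}$ and i.i.d.\
variables $\eta_n$ of mean zero, bounded below and with finite moments of all
orders less than $2$, with the following property. For the chain
$X_{n+1}=(X_n+m(X_n)+\eta_{n+1})^+$, $X_0=0$, relation \eqref{RT} fails for
every positive non-decreasing $h(x)=O(1/v(x))$.
\end{example}

This range includes all the interval lengths in \cite[Theorem~3]{DKW}.

Finally we consider the critical drift, which for stable tails plays the role
of $\mu/x$.

\begin{corollary}\label{cor:stable}
Let $\E\eta=0$, let $\overline F(t):=\P\{|\eta|>t\}$ be regularly varying of
index $-\alpha$, $1<\alpha<2$, and let $\P\{\pm\eta>t\}/\overline F(t)\to c_\pm$.
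Fix $u_0\in(0,1)$. Assume \eqref{irr}, and let \eqref{close} hold for
$t\ge-u_0x$ with $\varepsilon(x)=o(1/\log x)$. Suppose that, for some decreasing
integrable $p$,
\[
\E\max(\xi(x),-u_0x)\sim\mu x\overline F(x),\qquad
\P\{\xi(x)<-u_0x\}\le p(x)x\overline F(x),
\]
where
\[
\mu>\mu_*:=\frac{c_+\pi}{|\sin\pi\alpha|}
+c_-\int_0^{u_0}\frac{u^{1-\alpha}}{1-u}\,du.
\]
Then, with $v(x)=(\mu-\mu_*)x\overline F(x)$, the local renewal theorem holds,
and \eqref{RT} holds for all $h(x)\to\infty$ with $h(x)=o(x)$.
\end{corollary}

For $c_-=0$, the constant $\mu_*$ is the transience threshold of
\cite[Theorem~2.1]{GMPW}.

As in \cite{DKW}, we integrate the drift of a test function against $H$. There
the test function comes from a diffusion. Ours is built by Fourier analysis
from the walk whose jumps are frozen at $x$. Freezing the coefficients is a
classical device for elliptic equations in non-divergence form. For those
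equations a Dini condition gives continuity of adjoint solutions \cite{EM},
while mere continuity of the coefficients does not control the Green function
\cite{Ba}. Condition (B3) and Theorem~\ref{thm:sharp} are analogues of these
facts. The passage to fixed intervals through the Choquet--Deny theorem follows
\cite{K,DKW}.

\section{Preliminary bounds and proof of Theorem \ref{thm:int}}\label{sec:int}

Below, $c$ and $C$ are positive constants that may change from line to line,
and $\widehat f(\theta)=\int e^{-i\theta y}f(y)dy$. If $f(y)\asymp f(x)$ for
$y\approx x$, then a diagonal argument gives $\delta>0$ and $C$ such that
$C^{-1}\le f(y)/f(x)\le C$ for $|y-x|\le\delta L(x)$ and large $x$. Hence
\begin{equation}\label{temper}
|\log f(y)-\log f(x)|\le C(1+|\Lambda(y)-\Lambda(x)|)
\quad\mbox{for all large }x,y.
\end{equation}
This applies to $L$, $v$, $T$ and $l$.

In this section we assume the conditions of Theorem~\ref{thm:int}. Let $\nu$ be
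the image under $\Lambda$ of the measure $H(dy)/T(y)$ on $(1,\infty)$. For a
bounded $f$ put $f_z:=f(\cdot-z)$ and
\[
Df(y):=\E f(\Lambda(y)+\zeta(y))-f(\Lambda(y)).
\]
By the uniform boundedness principle, the convergence in (A1) is uniform on
compact subsets of $C_b^3(\R)$. So, if $f'\in C_c^\infty$, then for every $A$
\begin{equation}\label{unif}
\sup_{|\Lambda(y)-z|\le A}|T(y)Df_z(y)-\A f(\Lambda(y)-z)|\to0
\quad\mbox{as }z\to\infty.
\end{equation}

\begin{lemma}\label{l:upper}
$\limsup_{z\to\infty}\nu[z,z+1]<\infty$.
\end{lemma}

\begin{proof}
Take a smooth non-decreasing $\Phi$ with $\Phi(0)=0$, $\Phi(u)=\pm1$ for
$\pm u\ge2$, and $\Phi'\ge1/2$ on $[0,1]$. Let $f=\Phi(\cdot/M)$. As
$M\to\infty$,
\[
M\|\A f-f'\|_\infty\le\frac CM+C\int\Bigl(\frac{u^2}M\wedge|u|\Bigr)\Pi(du)\to0,
\qquad M\sum_{i\ge1}q(iM)\to0.
\]
Fix an integer $M$ for which both quantities are less than $1/20$. Put
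$F_k:=\max(f_{kM},0)$ and $I_j:=\{y:jM<\Lambda(y)\le(j+1)M\}$. Then
$DF_k(y)\ge0$ if $\Lambda(y)\le kM$, and $DF_k(y)\ge Df_{kM}(y)$ otherwise.
By \eqref{unif} and (A2), for large $k$,
\[
MT(y)DF_k(y)\ge
\begin{cases}
\frac12\I\{y\in I_k\}-\frac1{20},&y\in I_k\cup I_{k+1}\cup I_{k+2},\\[1mm]
-Mq((j-k-2)M)-M\sum_{i=jM}^{(j+1)M}p_i,&y\in I_j,\ j\ge k+3.
\end{cases}
\]
Choose $k_0$ such that this holds for $k\ge k_0$, that
$2M\sum_{i\ge k_0M}p_i\le1/20$, and that $T\ge1$ on $I_j$ for $j\ge k_0$.
Fix $n$, and for $j\ge k_0$ let $a_j:=\sum_{i<n}\E\{1/T(X_i);X_i\in I_j\}\le n$.
The sum $\sum_{i<n}\E DF_k(X_i)$ telescopes, so it is at most $1$. Therefore
\[
M\ge\tfrac12a_k-\tfrac14\sup_{j\ge k_0}a_j\quad\mbox{for all }k\ge k_0.
\]
Thus $\sup_{j\ge k_0}a_j\le4M$, and we let $n\to\infty$.
\end{proof}

Let $\Sigma(z,A)$ be the expected number of $n$ such that
$|\Lambda(X_n)-z|>2A$ and the segment joining $\Lambda(X_n)$ to
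$\Lambda(X_{n+1})$ meets $[z-A,z+A]$.

\begin{lemma}\label{l:far}
We have $X_n\to\infty$ a.s., and
$\lim_{A\to\infty}\limsup_{z\to\infty}\Sigma(z,A)=0$.
\end{lemma}

\begin{proof}
Fix a large integer $z_1$. By Lemma~\ref{l:upper} and \eqref{temper}, the set
$\{z_1\le\Lambda\le z_1+1\}$ has finite $H$-measure. By (A2), the expected number
of steps from $\{\Lambda>z_1+1\}$ to $\{\Lambda<z_1\}$ is at most
$C\sum_{i\ge1}q(i)+C\sum_kp_k$. So the expected number of downcrossings of the
level $z_1$ is finite. Together with \eqref{irr}, this gives $X_n\to\infty$.

The expected number of upcrossings of $z_1$ is then finite as well. By dominated
convergence, the steps from $\{\Lambda<z_1\}$ contribute $o(1)$ to $\Sigma(z,A)$
as $z\to\infty$. By (A2), the other steps contribute at most
$C\sum_{i\ge A-1}q(i)+C\sum_{k\ge z_1}p_k$, where $C$ does not depend on $A$ or
$z_1$. Let $A,z_1\to\infty$.
\end{proof}

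\begin{proof}[Proof of Theorem \ref{thm:int}]
By Lemma~\ref{l:upper}, it suffices to show that every vague limit $\lambda$ of
$\nu(z_n+\cdot)$, $z_n\to\infty$, is Lebesgue measure. Note that
$\sup_u\lambda[u,u+1]<\infty$.

Let $f'\in C_c^\infty$. For large $A$, the integral of $|Df_z|$ against $H$ over
$\{|\Lambda-z|>2A\}$ is at most $2\|f\|_\infty\Sigma(z,A)$. So $Df_z$ is
$H$-integrable for large $z$, and telescoping gives
\[
\int Df_z\,dH=f(\infty)-\E f(\Lambda(X_0)-z)\to\int f'(u)du.
\]
For large $|u|$ we have $|\A f(u)|\le C\,\Pi\{w:|w|\ge|u|/2\}$, which is monotone
in $|u|$ and integrable at infinity. Hence \eqref{unif} and Lemma~\ref{l:far}
yield $\int\A f\,d\lambda=\int f'(u)du$.

By Fubini's theorem, the Fourier transform of $\A f$ equals $\int f'(u)du$ at
zero and $\Psi(\theta)\widehat{f'}(\theta)/(i\theta)$ elsewhere. Thus
$\lambda(du)-du$ annihilates the translation invariant space of all the functions
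$\A f$, and their transforms have no common zero. By Wiener's theorem
\cite[Chapter~9]{R}, such a space is dense in $L^1$. The convolution of
$\lambda(du)-du$ with any function in $C_c$ is bounded and annihilates the same
space, so it is zero. Therefore $\lambda(du)=du$.
\end{proof}

We record two consequences. The convergence in Theorem~\ref{thm:int} is uniform
in $c\in[0,1]$, by monotonicity. So, if $d_0(x)/L(x)\to0$ slowly enough,
\begin{equation}\label{d0}
H(y,y+d_0(x)]\sim d_0(x)/v(x)\quad\mbox{for }y\approx x.
\end{equation}
Relations of this type will be used through Riemann sums. Suppose that an
interval $I$ is covered by consecutive intervals $I_i$ of length at most $w$,
and that $|vH(I_i)/|I_i|-1|\le\delta\le1$ for a number $v$. Comparing $f$ with its
mean value on each $I_i$, and bounding the two end pieces by
$\|f\|_\infty\le\|f'\|_1$, we get
\begin{equation}\label{riemann}
\Bigl|v\int_If\,dH-\int_If(y)dy\Bigr|\le\delta\|f\|_1+Cw\|f'\|_1.
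\end{equation}

For the second consequence, given $x$ and $s$, put $N:=[x-3s,x+3s]$ and
$\langle t\rangle:=\max(-5s,\min(t,5s))$. Define
\[
e(x,s):=\int_{y\notin N}P(y,[x-2s,x+2s])H(dy)
+\sup_{y\in N}\Bigl|\frac{\E\langle\xi(y)\rangle}{v(y)}-1\Bigr|.
\]

\begin{lemma}\label{l:e}
For every small $\delta>0$, $e(x,\delta L(x))$ is bounded as $x\to\infty$.
It tends to zero if $\A f=f'$.
\end{lemma}

\begin{proof}
By (A1) with $f(u)=1-e^{-u^2}$, the quantity $T(y)\E(\zeta^2(y)\wedge1)$ is
bounded, and it tends to zero if $\A f=f'$. A step counted in the integral has
$|\zeta|\ge\delta/2$. With $z=\Lambda(x)$ and $A\ge1$, the integral is therefore
at most
\[
\Sigma(z,A)+\nu[z-2A,z+2A]\sup_{|\Lambda(y)-z|\le2A}
T(y)\P\{|\zeta(y)|\ge\delta/2\},
\]
and Lemmas~\ref{l:upper} and~\ref{l:far} apply. Since $L$ is Lipschitz,
\[
\bigl|\langle\xi(y)\rangle/L(y)-\sin\zeta(y)\bigr|
\le C_\delta(\zeta^2(y)\wedge1)\quad\mbox{for }y\in N.
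\]
Multiplying by $T(y)$ and using (A1) with $f=\sin$, we bound the second term
of $e$.
\end{proof}

\section{A test function for the walk with frozen jumps}\label{sec:test}

In this section $v>0$ and $l>0$ are numbers, $\E\eta=0$,
$V(t)=\E(\eta^2\wedge t|\eta|)$ and $W(t)=V(t)+vt$. The functions $V$ and $W$ are
non-decreasing, while $V(t)/t$ and $W(t)/t$ are non-increasing. We assume that
$V(t)\le K\E\{\eta^2;|\eta|\le t\}$ for $t\ge l$. {\it All constants depend on
$K$ only.} For $t\ge l$,
\[
V(2t)\le2V(t)-\E\{\eta^2;\ |\eta|\le t\}\le(2-1/K)V(t).
\]
Hence, for some $\gamma>0$,
\begin{equation}\label{decay}
V(t')/t'\le C(t/t')^\gamma\,V(t)/t\quad\mbox{for }l\le t\le t'.
\end{equation}

Define $\B f(y):=vf'(y)+\E f(y+\eta)-f(y)$. Then
$\widehat{\B f}=-\psi\widehat f$, where
\[
\psi(\theta):=-iv\theta+\psi_0(\theta),\qquad
\psi_0(\theta):=\E(1+i\theta\eta-e^{i\theta\eta}).
\]
Fix a function $\kappa$ such that $\widehat\kappa$ is smooth, even and
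non-increasing on $[0,\infty)$, equals $1$ on $[0,1/2]$ and equals $0$ on
$[1,\infty)$. Write $\kappa_t(y):=\kappa(y/t)/t$; the same notation is used for
the kernels $\chi$ and $\phi$ below. For $d=2^Jl$ with an integer $J\ge1$, and for
$s\ge d$, define real smooth functions $G^\circ$ and $G$ by
\begin{equation}\label{defG}
\widehat{G^\circ}(\theta):=
-\frac{\widehat\kappa(l\theta)-\widehat\kappa(d\theta)}{\psi(\theta)},
\qquad G(y):=\widehat\kappa(y/s)G^\circ(y).
\end{equation}
Thus $\B G^\circ=\kappa_l-\kappa_d$, and $G$ is supported in $[-s,s]$. It is
essential that the next bounds do not grow with the number $J$ of dyadic scales.

\begin{lemma}\label{l:G}
For all $t\in\R$,
\begin{align}
\|G\|_\infty\le\|G'\|_1&\le Cd/W(d),\label{G1}\\
\|G'(\cdot+t)-G'\|_1&\le C|t|/W(|t|\vee l),\qquad \|G''\|_1\le C/W(l),
\label{G2}\\
\|\B G-\kappa_l+\kappa_d\|_1&\le Cd/s.\label{G3}
\end{align}
The bounds \eqref{G1} and \eqref{G2} also hold for $G^\circ$.
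\end{lemma}

\begin{proof}
Put $t_j=2^jl$, $V_j=V(t_j)$, $W_j=W(t_j)$ and
$k_j=\kappa_{t_j}-\kappa_{t_{j+1}}$. The transform $\widehat k_j$ is supported in
$\Theta_j:=\{1/(4t_j)\le|\theta|\le1/t_j\}$. The norm
$\|m\|_{(j)}:=\sup_{\Theta_j}(|m|+|m'|/t_j)$ is submultiplicative. The
Cauchy--Schwarz inequality and Plancherel's identity give the Carlson--Beurling
bound
$\|f\|_1^2\le\frac12(t_j\|\widehat f\|_2^2+\|(\widehat f)'\|_2^2/t_j)$.
Consequently,
\begin{equation}\label{mult}
\widehat f=m\widehat k_j\quad\mbox{implies}\quad\|f\|_1\le C\|m\|_{(j)}.
\end{equation}

On $\Theta_j$ we have $|\psi_0|\le2V_j/t_j^2$, $|\psi_0'|\le2V_j/t_j$ and
\begin{equation}\label{re}
{\rm Re}\,\psi(\theta)\ge\tfrac13\theta^2\E\{\eta^2;\ |\eta|\le t_j\}
\ge cV_j/t_j^2.
\end{equation}
Hence $v|\theta|\le|\psi|+|\psi_0|\le C|\psi|$. It follows that
$|\psi|\asymp W_j/t_j^2$ on $\Theta_j$ and $\|1/\psi\|_{(j)}\le Ct_j^2/W_j$.
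Write $G^\circ=\sum_{0\le j<J}G_j$, where $\widehat G_j=-\widehat k_j/\psi$.
By \eqref{mult}, $\|G_j\|_1\le Ct_j^2/W_j$ and $\|G_j'\|_1\le Ct_j/W_j$.
In particular,
\begin{equation}\label{G0}
\|G^\circ\|_1\le Cd^2/W(d).
\end{equation}

{\it First derivatives.} We claim that
\begin{equation}\label{sum1}
\Bigl\|\sum_{j<n}G_j'\Bigr\|_1\le Ct_n/W_n,\qquad 0\le n\le J.
\end{equation}
Let $j_*$ be the first $j\ge0$ with $V_j\le vt_j$. For $j<j_*$ we have
$W_j\le2V_j$, and $t_j/V_j$ grows geometrically by \eqref{decay}. So the terms
with $j<j_*\wedge n$ contribute at most $Ct_n/W_n$. For $j\ge j_*$ we use the
identity $-i\theta/\psi=(1-\psi_0/\psi)/v$. By \eqref{mult} and \eqref{decay},
\[
\|vG_j'-k_j\|_1\le CV_j/W_j\le C2^{-\gamma(j-j_*)}.
\]
The sum of the $k_j$ telescopes. Thus, if $n>j_*$, the terms with $j_*\le j<n$
contribute at most $C/v\le2Ct_n/W_n$. This proves \eqref{sum1}.

{\it Second derivatives.} We claim that
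\begin{equation}\label{sum2}
\Bigl\|\sum_{n\le j<J}G_j''\Bigr\|_1\le C/W_n,\qquad 0\le n<J.
\end{equation}
We have $\theta^2/\psi-2/W_j=R_j/(W_j\psi)$, where
\[
R_j(\theta)=vt_j\theta^2+2iv\theta
+\E\bigl[\theta^2(\eta^2\wedge t_j|\eta|)+2(e^{i\theta\eta}-1-i\theta\eta)\bigr].
\]
On $\{|\eta|\le t_j\}$ the quadratic terms under the expectation cancel.
Therefore $\|R_j\|_{(j)}\le C(b_j+c_j)/t_j^2$, where
\[
b_j:=vt_j+t_j\E\{|\eta|;\ |\eta|>t_j\},\qquad
c_j:=\E\{|\eta|^3;\ |\eta|\le t_j\}/t_j.
\]
By \eqref{mult}, $\|G_j''-2k_j/W_j\|_1\le C(b_j+c_j)/W_j^2$. Since
$b_j\le2(W(t_j)-W(t_j/2))$,
\[
\sum_{j\ge n}\frac{b_j}{W_j^2}
\le2\sum_{j\ge n}\Bigl(\frac1{W(t_j/2)}-\frac1{W(t_j)}\Bigr)\le\frac4{W_n}.
\]
Next, $c_n\le W_n$ and $c_{j+1}\le c_j/2+2b_j$. So
$S:=\sum_{n\le j<J}c_j/W_j^2$ satisfies $S\le1/W_n+S/2+8/W_n$, that is,
$S\le18/W_n$. Finally, $1/W_j$ decreases, and summation by parts gives
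$\|\sum_{n\le j<J}k_j/W_j\|_1\le2\|\kappa\|_1/W_n$. This proves \eqref{sum2}.

For $G^\circ$, the bound \eqref{G1} is \eqref{sum1} with $n=J$, and it implies
\eqref{G2} for $|t|\ge d$. For $|t|<d$ choose $n$ with
$t_n\le|t|\vee l<t_{n+1}$. Then
\[
\|(G^\circ)'(\cdot+t)-(G^\circ)'\|_1
\le2\Bigl\|\sum_{j<n}G_j'\Bigr\|_1+|t|\,\Bigl\|\sum_{n\le j<J}G_j''\Bigr\|_1
\le\frac{C|t|}{W(|t|\vee l)},
\]
the first sum being empty if $|t|<l$.

{\it The cut-off.} Let $\omega(y)=\widehat\kappa(y/s)$. By \eqref{G0}, the bound
\eqref{G1} passes to $G=\omega G^\circ$, and so does \eqref{G2} for $|t|\ge d$.
For $|t|<d$ the additional terms in \eqref{G2} are at most
\[
C|t|\bigl(\|(G^\circ)'\|_1/s+\|G^\circ\|_1/s^2\bigr)\le C|t|/W(d).
\]
The bound on $G''$ follows on letting $t\to0$. To prove \eqref{G3}, write
\[
\B G=\omega(\kappa_l-\kappa_d)+G^\circ\B\omega
+\E\bigl[(\omega(\cdot+\eta)-\omega)(G^\circ(\cdot+\eta)-G^\circ)\bigr].
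\]
Here $\|(1-\omega)(\kappa_l-\kappa_d)\|_1\le Cd/s$. Also
$\|\B\omega\|_\infty\le CW(s)/s^2\le CW(d)/(ds)$, so the second term has $L^1$
norm at most $Cd/s$ by \eqref{G0}. The $L^1$ norm of the third term is at most
\[
\frac Cs\,\E\Bigl[|\eta|\min\bigl(|\eta|\,\|(G^\circ)'\|_1,\ 2\|G^\circ\|_1\bigr)\Bigr]
\le\frac{Cd\,V(d)}{s\,W(d)}\le\frac{Cd}s.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:loc}}\label{sec:main}

We omit the argument $x$ in $v$, $l$, $\eta$, $V$, $W$ and $\Delta$.

\begin{proposition}\label{p:key}
Assume the conditions of Theorem~\ref{thm:main}. Let
$\chi\in C_c^\infty(-2,2)$ and $l(x)\le r(x)=o(L(x))$. There is $s=o(L)$ with
$r=o(s)$ such that, as $x\to\infty$,
\[
\Bigl|v\int\chi_r(y-x)H(dy)-\int\chi(y)dy\Bigr|
\le o(1)+\Bigl(\frac{Cl}r+o(1)\Bigr)\M.
\]
Here $\M:=(v/r)\sup_uH(N\cap[u,u+r])$, $N=[x-3s,x+3s]$, and $C$ depends only on
$K$ and $\chi$.
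\end{proposition}

\begin{proof}
Choose $d=2^Jl=o(L)$ such that $r+d_0=o(d)$, with $d_0$ from \eqref{d0}. We always
have $vd/W(d)\le1$. By Lemma~\ref{l:e} and (B4),
$e(x,\delta L)vd/W(d)\to0$ for each small $\delta$. Letting $\delta$ tend to zero
slowly, we find $s=o(L)$ such that
\begin{equation}\label{choice}
d=o(s),\qquad e(x,s)\,vd/W(d)\to0.
\end{equation}
Put $g(y):=(G*\chi_r)(y-x)$, with $G$ from \eqref{defG}. This function vanishes
for $|y-x|\ge2s$, and $\|g\|_\infty\le Cd/W(d)$. The identity
$H=\P\{X_0\in\cdot\}+HP$ gives $\int(Pg-g)dH=-\E g(X_0)=o(1/v)$. Removing
$y\notin N$ by \eqref{choice}, we obtain
\begin{equation}\label{balance}
v\int_N(Pg-g)\,dH\to0.
\end{equation}
To bound the error terms we use Fubini's theorem in the following form: if
$\phi$ is supported in $[-3,3]$, then
\begin{equation}\label{amal}
v\int_N(|f|*|\phi_r|)(y-x)H(dy)\le6\|\phi\|_\infty\|f\|_1\M.
\end{equation}

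For $y\in N$ we have $g(y+t)=g(y+\langle t\rangle)$ for all $t$. Integration by
parts gives
\begin{align}
Pg(y)-g(y)=\B g(y)&+\bigl(\E\langle\xi(y)\rangle-v-\E\langle\eta\rangle\bigr)g'(y)
\nonumber\\
&+\int_{-5s}^{5s}\Delta(y,t)\bigl(g'(y+t)-g'(y)\bigr)dt.\label{expand}
\end{align}
We integrate each term over $N$ against $vH(dy)$.

{\it The drift term.} By \eqref{decay},
$|\E\langle\eta\rangle|\le V(s)/s=o(W(d)/d)$. By \eqref{choice} and \eqref{vreg},
$\E\langle\xi(y)\rangle-v=o(W(d)/d)$ uniformly on $N$. So this term contributes
$o(1)\M$, by \eqref{G1} and \eqref{amal}.

{\it The range $l\le|t|\le5s$.} It contributes $o(1)\M$, by \eqref{G2},
\eqref{amal} and (B3).

{\it The range $|t|<l$.} By (B2), uniformly on $N$,
\[
\int_{-l}^lt\Delta(y,t)dt
=\tfrac12\E(\xi^2(y)\wedge l^2)-\tfrac12\E(\eta^2\wedge l^2)=o(W(l)).
\]
Both expectations are at most $2W(l)$ for large $x$, so
$\int_{-l}^lt^2|\Delta(y,t)|dt\le2lW(l)$. By Taylor's formula, this part of the
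integral in \eqref{expand} is bounded in absolute value by
\[
o(W(l))\,|g''(y)|+lW(l)\sup_{|t|\le l}|g'''(y+t)|.
\]
The supremum is at most $r^{-1}(|G''|*\phi_r)(y-x)$, where
$\phi=\|\chi'\|_\infty\I_{[-3,3]}$. By \eqref{G2} and \eqref{amal}, the
contribution is at most $(o(1)+Cl/r)\M$.

{\it The main term.} We have
\[
\B g(x+\cdot)=\chi_r-\kappa_d*\chi_r+(\kappa_l*\chi_r-\chi_r)
+(\B G-\kappa_l+\kappa_d)*\chi_r.
\]
The last summand contributes $o(1)\M$, by \eqref{G3}. The one before it equals
$r^{-1}k*(\chi')_r$, where $k(y)=\int_{-\infty}^y\kappa_l(u)du-\I\{y\ge0\}$ and
$\|k\|_1\le Cl$. So it contributes at most $C(l/r)\M$. Finally, by \eqref{d0},
\eqref{riemann} and the relations $r+d_0=o(d)$, $d=o(s)$,
\[
v\int_N(\kappa_d*\chi_r)(y-x)H(dy)\to\int\chi(y)dy.
\]
Substituting these estimates in \eqref{balance} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
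We first show that, for a large constant $R$, the function
\[
u(x):=v(x)H[x,x+Rl(x)]/(Rl(x))
\]
is bounded at infinity. Apply Proposition~\ref{p:key} with $r=Rl$ and a fixed
$\chi\ge\I_{[0,1]}$. Since $l(y)\asymp l(x)$ and $v(y)\sim v(x)$, a covering
argument gives $\M\le C\sup_{|y-x|\le4s}u(y)$ for large $x$, with $C$ independent
of $R$. We can therefore fix $R$ such that, for every $\delta>0$,
\[
u(x)\le C+\tfrac13\sup_{|\Lambda(y)-\Lambda(x)|\le\delta}u(y)
\quad\mbox{for all }x\ge x_\delta.
\]
By Lemma~\ref{l:upper} and \eqref{temper},
$u(x)\le CL(x)/l(x)\le Ce^{c_1\Lambda(x)}$ for large $x$. Choose $\delta$ with
$e^{c_1\delta}\le2$, take $x_\delta$ large, and put
$U(z):=\sup\{u(x):\Lambda(x_\delta)-\delta\le\Lambda(x)\le z\}$. Then
$U(z)\le C'+U(z+\delta)/3$ and $3^{-n}U(z+n\delta)\to0$. Iteration gives
$U\le3C'/2$.

Now apply the proposition with $r=h$. Then $l/r\to0$, and $\M=O(1)$ because $u$
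is bounded. Thus $v\int\chi_h(y-x)H(dy)\to\int\chi(y)dy$ for every
$\chi\in C_c^\infty(-2,2)$. It remains to approximate $\I_{(0,1]}$ from above and
from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The preceding proof shows that $v(x)H[x,x+1]=O(1)$. Let $\lambda$ be a vague
limit of $v(x_n)H(x_n+\cdot)$, where $x_n\to\infty$, and $x_n\in\Z$ in the lattice
case. Then $\sup_u\lambda[u,u+1]<\infty$.

Let $f\in C_c$ and $f_x=f(\cdot-x)$. Since $v\to0$ and $L\to\infty$,
Lemma~\ref{l:e} gives $s=o(L)$ such that $s\to\infty$ and $v\,e(x,s)\to0$. As in
\eqref{balance},
\[
v\int_N(Pf_x-f_x)\,dH\to0.
\]
For large $A$, the points of $N$ with $|y-x|>4A$ contribute at most
\[
C\int_A^{3s}\sup_{y\in N}\P\{|\xi(y)|>t\}dt
\le C\int_A^\infty\P\{|\eta|>t\}dt+o(1).
\]
Here we used (B3) and the bound $t/W(t)\ge l/W(l)\ge c$ for $t\ge l$. On
$|y-x|\le4A$ we have $Pf_x(y)-\E f(y-x+\eta)\to0$ uniformly. Letting
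$n\to\infty$ and then $A\to\infty$, we get $\lambda=\lambda*F$, where $F$ is the
law of $\eta$.

By the Choquet--Deny theorem \cite{CD}, a solution of this equation with
$\sup_u\lambda[u,u+1]<\infty$ is a multiple of Lebesgue measure if $F$ is
non-lattice. If $\lambda$ lives on $\Z$ and the support of $F$ generates $\Z$,
it is a multiple of the counting measure. In both cases the factor is the limit
of $v(x_n)H(x_n,x_n+h_n]/h_n$ when $h_n\to\infty$ slowly enough. By
Theorem~\ref{thm:main}, it equals $1$.
\end{proof}

\section{Proofs of the corollaries and sufficiency in
Theorem \ref{thm:sharp}}\label{sec:cor}

In this section $k(x)\uparrow\infty$ is a function with $k(2x)\le2k(x)$. It can be
chosen to grow as slowly as we wish.

\begin{proof}[Proof of Corollary \ref{cor:var}]
Uniformly in $|t|\le s(x)$,
\[
\Lambda(x+t)-\Lambda(x)=\frac t{L(x)}-(L'_\infty+o(1))\frac{t^2}{2L^2(x)}.
\]
Taylor's formula now gives (A1) with $\A f=f'+af''/2$.

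Let $\eta_x=\pm\sigma(x)$ with equal probabilities, and let $l=k\sigma=o(h)$.
Then $V_x(t)=\sigma^2(x)$ for $t\ge l(x)$, which gives (B1) and (B4). The
difference in (B2) is
\[
o(\sigma^2)+O\bigl(\sigma^2\E\{\widehat\xi^2;\ \widehat\xi>k/2\}\bigr)+O(l^2/T)
=o(\sigma^2+lv).
\]
Since $t/W_x(t)\le\min(t/\sigma^2,1/v)$, the integral in (B3) up to any level
$s_1=o(L)$ is at most
\[
2\int_k^\infty t\,\P\{2\widehat\xi\ge t\}dt+O(s_1/L)\to0.
\]
So Theorem~\ref{thm:main} applies. For (B1)--(B4) we needed only
$\P\{|\xi(x)|>s(x)\}=O(1/T(x))$, so this also covers the chain with doublings
described after the corollary.

For the local statement, the majorant gives $\E\eta=0$ and $\E\eta^2=\sigma^2$.
Take $\eta_x=\eta$ and a large constant $l$; note that $L\to\infty$, because
$\sigma^2/L^2=O(1/T)$. Conditions (B1), (B2) and (B4) are immediate. In (B3) the
jumps larger than $s(y)$ contribute $O(s_1/L)$ as before, and the rest tends to
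zero by dominated convergence. So Theorem~\ref{thm:loc} applies.
\end{proof}

From now on $L(x)=x$.

\begin{proof}[Proof of Corollary \ref{cor:long}]
For $f\in C_b^3$,
\[
|f(\zeta(x))-f(0)-f'(0)\xi(x)/x|\le Cx^{-2}(\xi^2(x)\wedge x|\xi(x)|).
\]
By dominated convergence, $\E(\Xi^2\wedge x\Xi)=o(x^{1-\beta})$. Hence (A1) holds
with $\A f=f'$. Condition (A2) holds with $q=0$ and
$p_j=Ce^{j(1+\beta)}\P\{\Xi\ge e^j/2\}$.

Take $\eta_x=0$ and $l=h/k$, where $k$ grows so slowly that
$\E(\Xi^2\wedge h\Xi)=o(lv)$. Then $W_x(t)=tv$, and (B1), (B2) and (B4) hold. The
integral in (B3) is at most $2\E(\Xi^2\wedge l\Xi)/(lv)\to0$.
\end{proof}

Now let $\eta$ satisfy \eqref{star}, let $v(x)\to0$, and let $l$ exceed a large
constant. For almost all $t$,
\[
t\,\P\{|\eta|>t\}\le\E\{|\eta|;\ |\eta|>t\}=V'(t)\le V(t)/t.
\]
We use $W\ge V$ for $t\le\rho$, and $W(t)\ge vt$ together with \eqref{decay} for
$t>\rho$. This gives
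\begin{equation}\label{log}
\int_0^\infty\frac{t\,\P\{|\eta|+1\ge t\}}{W(t\vee l)}dt
\le C+4\int_{l/2}^\infty\frac{V'(t)}{W(t)}dt
\le C+4\log^+\frac{V(\rho)}{V(l)}.
\end{equation}

\begin{lemma}\label{l:check}
In this setting, let \eqref{close} hold for $t\ge-u_0x$, with some $u_0>0$. Put
$\overline\varepsilon(x):=\sup_{x/2\le y\le2x}\varepsilon(y)$. If $l=o(x)$ and
$\overline\varepsilon\,(1+\log^+(V(\rho)/V(l)))\to0$, then {\rm(B1)--(B3)} hold
with $\eta_x=\eta$.
\end{lemma}

\begin{proof}
Condition (B1) is \eqref{star}. Let $\overline\tau:=\sup_{y\ge x/2}|\tau(y)|$.
For $y\approx x$ and $t=o(x)$,
\[
|\Delta_x(y,t)|\le\overline\varepsilon\,\P\{|\eta|+1\ge|t|\}
+\P\{|\eta-t|\le\overline\tau\}.
\]
Integrate the right-hand side over $\R$ with the weight $|t|/W(|t|\vee l)$. The
first term gives $o(1)$ by \eqref{log}. The second gives at most
$2\overline\tau(\E|\eta|+\overline\tau)/V(l)\to0$. The range $|t|<l$ yields (B2),
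and the range $|t|\ge l$ yields (B3).
\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{thm:sharp}]
By \eqref{close}, the jumps converge weakly to $\eta$ and have a majorant with a
finite moment of order $1+\beta$. As in Corollary~\ref{cor:long}, conditions (A1)
and (A2) hold with $\A f=f'$. If $h\to\infty$, take $l=h/k$, where $k=o(h)$ and
$\varepsilon\log k\to0$. Since $V(l)\ge V(h)/k$, Lemma~\ref{l:check} and
Theorem~\ref{thm:main} apply. If $h$ is constant, take a large constant $l$ and
use Theorem~\ref{thm:loc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $f\in C_b^3$ and $\phi(u):=f(\log(1+u))$ for $u\ge-u_0$. Then
$|\phi'(u)-\phi'(0)|\le C(|u|\wedge1)$. Since $xp(x)\to0$,
\begin{align*}
\frac{\E f(\zeta(x))-f(0)}{\overline F(x)}=\mu\phi'(0)+o(1)
&+\int_0^\infty(\phi'(u)-\phi'(0))\frac{\P\{\xi(x)>ux\}}{\overline F(x)}du\\
&-\int_0^{u_0}(\phi'(-u)-\phi'(0))\frac{\P\{\xi(x)\le-ux\}}{\overline F(x)}du.
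\end{align*}
The two ratios tend to $c_\pm u^{-\alpha}$, and Potter's bounds justify passing to
the limit. Let $\Pi_0$ be the measure on $[-u_0,\infty)\setminus\{0\}$ with these
tails. The limit is
\[
\mu\phi'(0)+\int\bigl(\phi(u)-\phi(0)-u\phi'(0)\bigr)\Pi_0(du).
\]
Moreover,
\[
\int(u-\log(1+u))\Pi_0(du)=c_+\int_0^\infty\frac{u^{1-\alpha}}{1+u}du
+c_-\int_0^{u_0}\frac{u^{1-\alpha}}{1-u}du=\mu_*.
\]
So (A1) holds with $1/T=(\mu-\mu_*)\overline F$ and $a=0$, where $\Pi$ is the
image of $\Pi_0/(\mu-\mu_*)$ under $u\mapsto\log(1+u)$. This measure has an
absolutely continuous part, so $\A$ is non-lattice. For $t\ge1$, Potter's bounds
give $T(x)\P\{|\zeta(x)|\ge t\}\le Ce^{-t}+Cxp(x)$, which implies (A2).

By Karamata's theorem, $V(t)\sim ct^2\overline F(t)$. Thus $\rho(x)\asymp x$, and
Lemma~\ref{l:check} applies with a constant $l$. If $d=o(x)$ then, for every
$\delta>0$ and large $x$,
\[
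V(d)/d\ge V(\delta x)/(\delta x)\ge c\,\delta^{1-\alpha}v(x).
\]
This gives (B4), and Theorems~\ref{thm:main} and~\ref{thm:loc} complete the proof.
\end{proof}

\section{Chains for which the renewal theorem fails}\label{sec:fail}

\subsection{Necessity in Theorem \ref{thm:sharp}}

We give the jumps a small skewness that changes sign at a sparse sequence of
points. Its effect on $H$ adds up over all the scales between $h$ and $\rho$.

{\it The chain.} Suppose that \eqref{crit} fails. Then there are points $x_n$,
with $x_{n+1}\ge4x_n$, such that
\[
\varepsilon(x_n)\Gamma_n\ge c,\qquad\mbox{where }
\Gamma_n:=\log\frac{V(\rho(x_n))}{V(h(x_n))}\to\infty.
\]
Put $\varepsilon_n:=c_0/\Gamma_n$, with $c_0>0$ so small that
$\varepsilon_n\le\varepsilon(y)/2$ for $|y-x_n|\le x_n/2$. Since
$V(x)=o(xv(x))$, we have $\rho(x)\le x$ for large $x$, and so
$\Gamma_n=O(\log x_n)$. Hence $\varepsilon$ has index zero, and $v=o(\varepsilon)$.

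Let $\eta^*$ equal $|\eta|$ with probability $\pi_*:=1/(1+\E|\eta|)$ and $-1$
otherwise, so that $\E\eta^*=0$. Below a large level put $\xi(y)=1$. Above it,
let the law of $\xi(y)$ be the following mixture:
\begin{itemize}
\item $1$, with probability $v(y)$;
\item $\eta^*$, with probability $\varepsilon_n$, if $x_n<y\le3x_n/2$;
\item $-\eta^*$, with probability $\varepsilon_n$, if $x_n/2\le y\le x_n$;
\item $\eta$, with the remaining probability.
\end{itemize}
Start the chain at $0$. It lives on $\Z$ if $\eta$ does. We have $m_1(y)=v(y)$,
and \eqref{close} holds with $\tau=0$. From all states below a given level, the
chain exceeds that level by unit steps with probability bounded away from zero.
This gives \eqref{irr}. As before, (A1) and (A2) hold with $\A f=f'$. We assume
\eqref{RT} and derive a contradiction.

{\it The balance equation.} Let $x=x_n$ and $l:=\Gamma_nh(x)$. Choose $d=2^Jl$ in
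$[\rho/(2\Gamma_n),\rho/\Gamma_n]$, which is possible for large $n$ because
$\rho/h\ge e^{\Gamma_n}$. By the monotonicity of $V(t)$ and $V(t)/t$, and by
\eqref{decay},
\[
\log(V(d)/V(l))\sim\Gamma_n,\qquad vd/W(d)\to0.
\]
Choose $s=o(x)$ as in \eqref{choice}. Let $\chi$ be a smooth even probability
density supported in $[-1,1]$, and put $g(y):=(G*\chi_l)(y-x)$. Then
\eqref{balance} holds. By \eqref{RT}, the bound \eqref{amal} holds with $r=l$ and
$\M=O(1)$.

Put $B_0f:=\E f(\cdot+\eta)-f$, $B_\pm f:=\E f(\cdot\pm\eta^*)-f$ and
$f_\pm:=(1-\varepsilon_n)B_0g+\varepsilon_nB_\pm g$. For $y\in N$,
\[
Pg(y)-g(y)=f_\pm(y)+v(y)\bigl(g(y+1)-g(y)-B_0g(y)\bigr),
\]
with the sign $+$ for $y>x$ and $-$ for $y\le x$. Lemma~\ref{l:G} gives
$v\|G'\|_1\to0$ and $\|B_0G\|_1\le C$. So the term with $v(y)$ contributes $o(1)$
to \eqref{balance}. Since $\E\eta^*=0$, the bounds \eqref{G2} and \eqref{log} give
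$\|B_\pm G\|_1\le C\Gamma_n$. Thus $\|f_\pm\|_1\le C$ and $\|f_\pm'\|_1\le C/l$.

By \eqref{RT}, we may use \eqref{riemann} with $w=O(h)=o(l)$ to replace $vH(dy)$
by $dy$ on each half of $N$. Outside $N$, by \eqref{decay},
\[
\int_{\R\setminus N}|f_\pm(y)|dy\le\|g\|_1\P\{|\eta|\ge s\}
\le C\frac{sd}{W(d)}\cdot\frac{V(s)}{s^2}\to0.
\]
Hence $\int_{-\infty}^xf_-\,dy+\int_x^\infty f_+\,dy\to0$. As
$\int_\R f_-\,dy=0$, this means that
\begin{equation}\label{contra}
\varepsilon_n\int_x^\infty(B_+g-B_-g)(y)\,dy\to0.
\end{equation}

{\it Evaluation of the integral.} Let $g_0=G*\chi_l$, and put
\[
Q(f):=\int(f(u)-f(0))\P\{|\eta|>|u|\}du.
\]
Since $\E\eta^*=0$ and $\|g_0'\|_\infty\le\|G''\|_1=O(1)$, the integral in
\eqref{contra} equals
\[
-\E\int_{-\eta^*}^{\eta^*}(g_0(u)-g_0(0))du=-\pi_*Q(g_0)+O(1).
\]
The function $(G^\circ-G)*\chi_l$ vanishes on $[-s/4,s/4]$ and is bounded by
$Cd/W(d)$. Since $\E\{|\eta|;|\eta|>s/4\}\le4V(s)/s$, it follows that
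$Q(g_0)=Q(G^\circ*\chi_l)+O(1)$. By Fourier inversion,
\[
Q(G^\circ*\chi_l)=\frac1\pi\int
\bigl(\widehat\kappa(l\theta)-\widehat\kappa(d\theta)\bigr)\,
\widehat\chi(l\theta)\ {\rm Re}\frac1{\psi(\theta)}\
\E\Bigl(|\eta|-\frac{\sin\theta|\eta|}\theta\Bigr)d\theta.
\]
All four factors are non-negative on the support of the first. Let $\theta=1/t$
with $2l\le t\le d$. The first factor equals $1$, and the second is at least
$\cos1$. The third is at least $ct^2/V(t)$, by \eqref{re} and because
$W(t)\le2V(t)$ for $t\le\rho$. The fourth is at least
$\frac12\E\{|\eta|;|\eta|>2t\}=\frac12V'(2t)$. Therefore
\[
Q(G^\circ*\chi_l)\ge c\int_{2l}^d\frac{V'(2t)}{V(2t)}dt
=\frac c2\log\frac{V(2d)}{V(4l)}\ge c'\Gamma_n.
\]
Since $\varepsilon_n\Gamma_n=c_0$, this contradicts \eqref{contra}. \qed

\subsection{Proof of Example \ref{ex:iid}}

Let $n_k:=2^{k!}$ and $\pi_k:=k!/n_k^2$ for $k\ge1$. Let $\eta=n_k$ with
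probability $\pi_k$, and otherwise let $\eta$ be the negative constant that makes
$\E\eta=0$. All moments of $\eta$ of order less than $2$ are finite. Put
\[
w_k:=\E\{\eta;\ \eta\ge n_k\}\sim\pi_kn_k,\qquad
x_k:=w_k^{-1/\beta},\qquad d_k:=n_k/\sqrt k.
\]
Then $n_{k-1}=o(d_k)$, $n_k=o(x_k)$ and $x_k=o(n_{k+1})$. Take a non-zero
$\phi\in C_c^\infty(-1,1)$ and a large $k_0$, and define
\[
m(y):=(y\vee1)^{-\beta}
+\sum_{k\ge k_0}\frac{w_k}{\sqrt k}\,\phi'\Bigl(\frac{y-x_k}{d_k}\Bigr).
\]
Then $m(y)\sim y^{-\beta}$. The chain satisfies \eqref{irr} because $\eta$ is
unbounded above, and it satisfies (A1) and (A2) as in Corollary~\ref{cor:long}.

Near $x_k$ the rare jumps account for almost all of the drift. More precisely,
let $u=(y-x_k)/d_k$. Uniformly in $|u|\le2$,
\begin{align*}
\E\{m(y)+\eta;\ \eta<n_k\}&=m(y)(1-O(\pi_k))-w_k=\pi_kd_k(\phi'(u)+o(1)),\\
\E\{(m(y)+\eta)^2;\ \eta<n_k\}&\sim(k-1)!=\pi_kd_k^2.
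\end{align*}
Let $g(y):=\phi(u)$. A jump $n_j$ with $j>k$ overshoots the support of $g$ from
every state $y\ge0$. So $Pg(y)-g(y)$ vanishes unless $|u|\le2$ or
$|u+\sqrt k|\le2$. On these two intervals Taylor's formula gives, uniformly,
\[
Pg(y)-g(y)=\pi_k\Bigl(\phi'(u)^2+\tfrac12\phi''(u)-\phi(u)
+\phi(u+\sqrt k)+o(1)\Bigr).
\]
Suppose that \eqref{RT} holds for a positive non-decreasing $h(x)=O(x^\beta)$.
On both intervals $v(y)\sim w_k$ and $h(y)=O(n_k/k!)=o(d_k)$. By \eqref{riemann},
\[
\int(Pg-g)\,dH=\frac{\pi_kd_k}{w_k}\Bigl(\int\phi'(u)^2du+o(1)\Bigr)>0
\]
for large $k$. But the left-hand side equals $-g(X_0)=0$. \qed

\end{document}
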